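\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\fuk}{\mathfrak{Fuk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\calL}{\mathcal{L}}

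\title{Squared Dehn twists act trivially on deformed Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the squared Dehn twist around an even dimensional Lagrangian sphere is isomorphic to the identity functor of the Fukaya category, once the latter is deformed by a B-field or a bulk cycle which pairs nontrivially with the sphere. This confirms an expectation of Siegel. The same holds for every homologically trivial symplectomorphism supported near the sphere, and there are analogues for projective spaces. For B-fields we treat all simply connected Lagrangians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lagrangian sphere $S$ in a symplectic manifold $M^{2n}$ determines a Dehn twist $\tau_S$, supported in a small neighborhood of $S$. For $n$ even, $\tau_S^2$ acts trivially on homology, but Floer theory usually tells it apart from the identity. Seidel discovered that for $n=2$ this distinction is fragile: it is lost under small deformations of the symplectic form which give $S$ nonzero area \cite{Se-lectures}.

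Siegel \cite{Si} found a counterpart of fragility for every even $n$. One keeps the symplectic form and deforms the curve counts instead, by a closed two-form $\Omega$ (a B-field) if $n=2$ and by a half-dimensional bulk cycle $\mho$ if $n\geq 4$. His main theorems \cite[Thms.~1.1 and 1.2]{Si} concern a Lagrangian sphere $L$ which meets $S$ transversely in a single point. If the deformation is trivial on $L$ and nontrivial on $S$, then $L$ and $\tau_S^2L$ are quasi-isomorphic in the deformed Fukaya category, although not in the undeformed one. The proof is an explicit count of curves in the $A_2$ Milnor fiber. He suggests that $\tau_S^2$ should be trivial as an automorphism of the entire deformed category. Our first result confirms this.

We write $b$ for either kind of deformation. Its \emph{degree} is $2$ for a B-field and is the codimension for a bulk cycle. The objects of $\fuk_b(M)$ are closed exact Lagrangian branes equipped with a primitive of $\Omega$ or with a bounding cochain. The category of \cite{Si} is the full subcategory of Lagrangians which avoid $b$. We need the larger one because $\tau_S^2$ does not preserve that condition.

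\begin{thm}\label{thm:main}
Let $S$ be a Lagrangian sphere in a Liouville domain $(M^{2n},\theta)$, with $n$ even, and let $b$ be a deformation of degree $n$.
\begin{enumerate}
\item If $\langle b,S\rangle\neq 0$, then the $A_\infty$ autoequivalence of $\fuk_b(M)$ induced by $\tau_S^2$ is isomorphic to the identity. In particular, $L$ and $\tau_S^2L$ are quasi-isomorphic for every Lagrangian sphere $L$ with $\langle b,L\rangle=0$, however it meets $S$.
\item If $\langle b,S\rangle=0$ and $n\neq 4$, then this autoequivalence is not isomorphic to the identity.
\end{enumerate}
\end{thm}

\noindent The exception $n=4$ in (2) is an effect of the grading of the coefficient ring; see Remark~\ref{rmk:four}.

The proof uses nothing about $\tau_S^2$ beyond its support and its action on cohomology. It applies to any \emph{automorphism of $(M,b)$ supported in a subdomain $U$}. This means an exact graded symplectomorphism supported in $U$, together with a homology, also supported in $U$, between $b$ and its image (Definition~\ref{def:aut}). We say that an automorphism \emph{acts trivially} if the functor it induces on $\fuk_b(M)$ is isomorphic to the identity.

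\begin{thm}\label{thm:twisted}
Let $\Omega$ be a B-field on $M^{2n}$, and let $U\subset\Int M$ be a Liouville subdomain with $SH_\Omega(U)=0$. Assume that the closed Reeb orbits of $\bdy U$ are nondegenerate and have Conley--Zehnder index greater than $2-n$. Then every automorphism of $(M,\Omega)$ supported in $U$ acts trivially.
\end{thm}

\begin{cor}\label{cor:cotangent}
Let $Q\subset M$ be a closed simply connected Lagrangian such that the character
\[
\pi_2(Q)\to\K^*,\qquad A\mapsto(-1)^{\langle w_2(Q),A\rangle}\,t^{\int_A\Omega}
\]
is nontrivial. Then every symplectomorphism $\phi$ supported in a Weinstein neighborhood of $Q$ acts trivially on $\fuk_\Omega(M)$, provided in the case $Q=S^2$ that $\phi$ fixes $[Q]$.
\end{cor}

\noindent This has content even for $\Omega=0$. For example, the projective twist around a Lagrangian $\mathbb{CP}^{2k}$ acts trivially on the ordinary Fukaya category over any field of characteristic other than two.

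\begin{thm}\label{thm:bulk}
Let $Q\subset M$ be a Lagrangian diffeomorphic to $S^{2k}$ with $k\geq2$, to $\mathbb{HP}^m$, or to $\mathbb{OP}^2$. Let $\mho$ be a bulk cycle whose dual class restricts to a generator of the algebra $H^*(Q;\Q)$. Then every symplectomorphism $\phi$ supported in a Weinstein neighborhood of $Q$ acts trivially on $\fuk_\mho(M)$, provided in the case of a sphere that $\phi$ fixes $[Q]$.
\end{thm}

All of these results come from one criterion, Theorem~\ref{thm:criterion}: an automorphism $\phi$ acts trivially if the deformed fixed point Floer cohomologies of $\phi$ and $\phi^{-1}$, computed inside $U$, vanish in degree one. That group contains the only obstruction to extending the unit over $U$ from its complement. For B-fields the vanishing follows from an index estimate. Bulk deformations collapse the grading to a cyclic one, and there we combine periodicity of the geodesic flow with Nakayama's lemma and the Lefschetz fixed point formula.

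Several ingredients come from earlier work. On the mirror side, Huybrechts and Thomas \cite{HT} showed that a $\mathbb{P}$-twist is the specialization of a spherical twist supported on the central fiber of a suitable deformation, which is the algebraic prototype of Theorem~\ref{thm:main}. The vanishing of twisted symplectic cohomology of cotangent bundles goes back to Ritter \cite{Ri-novikov} (see also \cite{AFO}), and the role of $w_2$ was found by Kragh \cite{Kr}. The index hypothesis in Theorem~\ref{thm:twisted} is a variant of dynamical convexity, as used by Lazarev \cite{La}. We use fixed point Floer cohomology with slopes as developed by Uljarevic \cite{Ul} and Seidel \cite{Se-II}. Proposition~\ref{prop:restriction} is close to the confinement results of Jeffs, Yao and Zhao \cite{JYZ2} for the undeformed theory, though we give a separate proof. The relation between bulk deformations and the BV operator in Lemma~\ref{lem:cartan} appears in \cite{Se-conn,BP}.

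We do not know whether the index hypothesis in Theorem~\ref{thm:twisted} can be dropped, or whether Theorem~\ref{thm:bulk} extends to all $U$ with $SH_\mho(U)=0$ and $H^\odd(U)=0$. We work only with closed Lagrangians, and we do not address the conditional Theorem*~1.4 of \cite{Si}.

The paper is organized as follows. In \S\ref{sec:floer} we set up deformed Floer theory in the presence of a symplectomorphism. In \S\ref{sec:criterion} we prove the triviality criterion. We verify it for B-fields in \S\ref{sec:twisted} and for bulk deformations in \S\ref{sec:bulk}. Finally, \S\ref{sec:dehn} completes the proof of Theorem~\ref{thm:main}.

\section*{Conventions}

\begin{itemize}
\item $M$ has dimension $2n\geq4$ and a trivialized canonical bundle. Branes are graded and Pin. The completion of $M$ is $\wh M$.
\item For a B-field, the coefficient ring $\Lambda$ is a field $\K$ with an injective homomorphism $\R\to\K^*$, written $a\mapsto t^a$. If $\Omega=0$, any field is allowed.
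\item For a bulk cycle of even codimension $l\geq4$, we take $\Lambda=\LL_0[\hbar,\hbar^{-1}]$, where $\LL_0$ is a field of characteristic zero and $|\hbar|=2-l$. In both cases, nonzero homogeneous elements of $\Lambda$ are invertible and have even degree, so graded linear algebra works as over a field.
\item A cycle is a rational combination of smooth maps from compact oriented manifolds with corners, whose boundary faces cancel or map to the boundary. Counts are multilinear in the cycles.
\item Near a contact hypersurface, $r$ is the radial coordinate for which $\theta=r\,\theta|_{\{r=1\}}$. The vector field $X_r$ is the Reeb field, and $J$ is of contact type if $\theta\circ J=dr$.
\item Floer theory is cohomological, with outputs at negative ends. For a small Morse Hamiltonian, degrees are Morse indices.
\end{itemize}

\section{Deformed Floer theory and symplectomorphisms}\label{sec:floer}

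This section adapts standard constructions to the deformed setting. The analysis is that of \cite{Se-book} and \cite[\S\S3--4]{Si}.

\subsection{Automorphisms}

Let $b$ be a deformation of degree $l$, and let $U\subset\Int M$ be a Liouville subdomain.

\begin{definition}\label{def:aut}
An \emph{automorphism of $(M,b)$ supported in $U$} consists of:
\begin{enumerate}
\item a symplectomorphism $\phi$ supported in $\Int U$, such that $\phi^*\theta-\theta$ has a primitive supported in $U$, together with a grading of $\phi$ which vanishes outside $U$;
\item a closed two-form or cycle $\wt b$ on $M\times\R$ which is invariant under $\Phi(x,a)=(\phi(x),a+1)$, and which agrees with the pullback of $b$ near $M\times\{0\}$ and near $(M\setminus\Int U)\times\R$.
\end{enumerate}
\end{definition}

Our results hold for every choice of $\wt b$, and we omit it from the notation. A Weinstein neighborhood of a simply connected Lagrangian becomes a Liouville subdomain after adding an exact form to $\theta$. This does not affect the Fukaya category.

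\begin{lemma}\label{lem:lift}
Let $\phi$ be a symplectomorphism supported in a Weinstein neighborhood $U$ of a closed simply connected Lagrangian $Q$. Assume either that $l<n$, or that $l=n$, $Q=S^n$ and $\phi$ fixes $[Q]$. Then $\phi$ underlies an automorphism of $(M,b)$ supported in $U$.
\end{lemma}

\begin{proof}
Since $H^1(U,\bdy U;\Z)=0$, we get (1). The difference $\phi_*b-b$ defines a real or rational class in $H^l(U,\bdy U)$. This group vanishes if $l<n$. In the second case it injects into $H^n(U)$, because an even sphere has nonzero Euler number, and the image of our class is zero. A primitive of $\phi_*b-b$ supported in $\Int U$ defines $\wt b$ on $M\times[0,1]$, and we extend by $\Phi$.
\end{proof}

\subsection{Counting curves}\label{subsec:counting}

The mapping torus $M_\phi=(\wh M\times\R)/\Phi$ is a flat symplectic fibration over $\R/\Z$, trivialized outside $U$. By Definition~\ref{def:aut}, it carries the deformation $\wt b$, a trivialization of the vertical canonical bundle, and a primitive of $d\theta$ which equals $\theta$ outside $U$.

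A perturbation datum on a punctured Riemann surface $\Sigma$ now consists of a map $f:\Sigma\to\R/\Z$, a Hamiltonian-valued one-form $K$, and a fiberwise almost complex structure $J$ on $f^*M_\phi$. We count maps $u:\Sigma\to M_\phi$ which cover $f$ and satisfy
\[
(\nabla u-X_K)^{0,1}=0,
\]
where $\nabla$ is the flat connection. For a B-field, $u$ is weighted by $t^{\int u^*\wt\Omega}$. For a bulk cycle, we sum over $q\geq0$ the counts of curves with $q$ ordered interior marked points mapping to $\wt\mho$, weighted by $\hbar^q/q!$.

The fibration is locally trivial over $\Sigma$, so transversality, compactness and gluing hold as in \cite[\S4]{Si}; we allow $f$ to be perturbed along with $K$ and $J$. The usual relations among curve counts survive the deformation. For B-fields this is Stokes' theorem. For bulk cycles, $q$ marked points can be distributed over the two components of a broken curve in $\binom qa$ ways, and $\frac1{q!}\binom qa=\frac1{a!}\frac1{(q-a)!}$.

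We make one change. In \cite{Si}, the pair $(K,J)$ is required to be standard near the interior marked points, for the purpose of gluing at interior nodes. Configurations with such nodes have codimension two. Once they are regular they do not occur in moduli spaces of dimension at most one, so we drop this requirement. By the comparison of perturbation data in \cite[\S2.2.2]{Si}, nothing changes up to quasi-isomorphism. The gain is that the data on a marked cylinder or pair of pants can be chosen arbitrarily close to the pullback of the data on the unmarked surface.

For a rigid curve, $q$ constraints raise the degree of the output by $q(l-2)$. Hence all sums are finite. Let $F^p$ be the $\Lambda$-span of the generators of degree at least $p$. This filtration is preserved by differentials and continuation maps, and products send $F^p\otimes F^{p'}$ to $F^{p+p'}$. In the bulk case, the filtration by powers of $\hbar$ is finite in each total degree. It gives a convergent spectral sequence whose first page is the undeformed cohomology tensored with $\Lambda$. The differential on that page is $\hbar\delta_1$, where $\delta_1$ counts cylinders with one constraint.

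\subsection{The Fukaya category and the induced functor}\label{subsec:functor}

For a B-field, the objects of $\fuk_b(M)$ are pairs $(L,\nu)$, where $L$ is a closed exact brane and $d\nu=\Omega|_L$. The integrals of the forms $\nu$ along the boundary are subtracted from $\int u^*\Omega$, as in \cite[Rmk.~3.2]{Si}.

For a bulk cycle, the moduli spaces of \cite[\S4.1]{Si} make sense for all closed exact branes. Disjointness from $\mho$ is used there only to exclude contributions from disks with no inputs. Without it, we obtain a curved $A_\infty$ category over $\LL_0[\hbar]$, with curvature $\mu^0$ divisible by $\hbar$. An object of $\fuk_b(M)$ is a pair $(L,\nu)$, where $\nu\in\hbar\,CF(L,L)[\hbar]$ has degree one and satisfies $\sum_{d\geq0}\mu^d(\nu,\dots,\nu)=0$. We insert these bounding cochains into the operations as in \cite{FOOO}, and then invert $\hbar$. The sums are again finite for degree reasons.

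To define the action of $\phi$, form a larger category $\wt\fuk_b(M)$ with objects $(L,k,\nu)$. Here $k\in\Z$ is called the \emph{level}, and we regard $L$ as lying in $M\times\{k\}$. We count polygons as in \S\ref{subsec:counting}, using real-valued functions $f$ whose boundary values are the levels. When all the levels agree we take $f$ constant, so the objects of level zero form $\fuk_b(M)$. The map $\Phi$ acts freely on the labels $(L,k)$. We can therefore choose the data equivariantly, and $\Phi$ becomes a strict automorphism of $\wt\fuk_b(M)$.

\begin{lemma}
Every object $(L,k,\nu)$ is quasi-isomorphic to an object $(L,0,\nu')$.
\end{lemma}

\begin{proof}
For a B-field take $\nu'=\nu-\int_0^k(\iota_{\bdy_a}\wt\Omega)|_L\,da$. By Stokes' theorem the weights then agree, up to rescaling generators.

For a bulk cycle, $(L,0)$ and $(L,k)$ are the same brane modulo $\hbar$. Choose a quasi-isomorphism $e_0$ between them modulo $\hbar$. We construct $\nu'$ and a closed extension $e$ of $e_0$ order by order. Suppose that the Maurer--Cartan equation for $\nu'$ and the equation $\mu^1(e)=0$ hold modulo $\hbar^q$. By the $A_\infty$ relations, the two errors of order $\hbar^q$ form a cocycle in the cone of $\mu^2(e_0,\cdot)$. This cone is acyclic, so the errors can be removed by changing $\nu'$ and $e$ at order $\hbar^q$. The process terminates for degree reasons. The resulting $e$ is a quasi-isomorphism because it is one modulo $\hbar$.
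\end{proof}

Thus $\fuk_b(M)\to\wt\fuk_b(M)$ is a quasi-equivalence, and $\Phi$ induces an autoequivalence $\phi_*$ of $\fuk_b(M)$. It sends an object supported on $L$ to an object supported on $\phi(L)$.

\subsection{Fixed point Floer cohomology}\label{subsec:fixed}

A cylindrical end has \emph{weight} $k$ if $f=-kt$ on it. Let $\lambda\neq0$ be such that $|\lambda|$ is not the period of a Reeb orbit of $\bdy M$. Cylinders of weight $k$, with a Hamiltonian of slope $\lambda$ at infinity, define the deformed fixed point Floer cohomology $HF^*(M;\phi^k,\lambda)$. Its generators are the fixed points of the composition of $\phi^k$ with the time one flow. We write $\lambda=\pm$ for a small positive or negative slope. On a pair of pants, we fix the homotopy class of $f$ by asking that it vanish along two arcs joining the input markers to the output marker.

We use the following properties. See \cite{Ul,Se-II,Ri-tqft} for the underlying moduli spaces.

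\begin{enumerate}
\item[(F1)] There are continuation maps which increase the slope. They are isomorphisms if no period, negative of a period, or zero is crossed. The groups $HF^*(M;\phi^k,\pm)$ and $SH^*_b(M)=\varinjlim_\lambda HF^*(M;\id,\lambda)$ depend only on the completion of $M$.
\item[(F2)] There are associative products
\[
HF^*(M;\phi^k,\lambda)\otimes HF^*(M;\phi^{k'},\lambda')\to HF^*(M;\phi^{k+k'},\lambda+\lambda'),
\]
compatible with continuation. There is a unit $1\in HF^0(M;\id,+)$.
\item[(F3)] $HF^j(M;\phi^k,\lambda)$ is dual to $HF^{2n-j}(M;\phi^{-k},-\lambda)$. This comes from the holomorphic involution $(s,t)\mapsto(-s,-t)$ of the cylinder.
\item[(F4)] In the bulk case, the isomorphism class of $HF^*(M;\phi^k,\lambda)$ depends only on the homology class of $\wt b$ in the mapping torus. Indeed, a homology gives a cycle in $\R_s\times M_\phi$. Using it as the constraint defines a continuation map which is the identity modulo $\hbar$.
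\item[(F5)] The ideal $F^1HF^*(M;\id,+)$ is nilpotent, and $F^1HF^*(M;\id,-)=HF^*(M;\id,-)$. Indeed, both groups can be computed with a small Morse function. This gives $F^{2n+1}=0$, and for negative slope the function can be chosen without local minima.
\end{enumerate}

\subsection{The closed-open map}

\begin{prop}\label{prop:CO}
A class $v\in HF^*(M;\phi^k,+)$ determines a closed natural transformation $\CO(v):\Phi^k\to\id$ of functors on $\wt\fuk_b(M)$, of the same degree. On cohomology, its components $\CO(v)_X\in H\!\hom(\Phi^kX,X)$ satisfy
\[
\CO(1)_X=\id_X,\qquad \CO(vv')_X=\pm\,\CO(v)_X\circ\CO(v')_{\Phi^kX}.
\]
\end{prop}

\begin{proof}
This is the usual construction \cite{Ga,JYZ1}, with curves counted as in \S\ref{subsec:counting}. Consider disks with boundary labels $X_0,\dots,X_d$ and one interior input of weight $k$, whose marker points to the output. Choose $f$ so that, on the complement of the geodesic from the interior puncture to the output, it has a real lift whose boundary values are the levels of the $X_i$. The lift jumps by $k$ across the geodesic, so the output lies in $\hom(\Phi^kX_0,X_d)$. At infinity take $K=r\gamma$, with $\gamma$ a closed one-form vanishing on the strip-like ends. Since the Lagrangians are compact, the maximum principle holds.

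In codimension one, either a cylinder breaks off at the interior puncture or a polygon breaks off at the boundary. This gives the equation for a closed natural transformation. For the product formula, use two interior punctures placed symmetrically on the diameter perpendicular to the direction of the output. When they collide a pair of pants splits off, and when they reach the boundary we get the composition. These relations persist when bounding cochains are inserted.

Finally, capping the interior puncture with $1$ gives the disk which defines the cohomological unit. In the bulk case, $\CO(1)_X$ is indeed a unit: it is idempotent, and composition with it is invertible because this is so modulo $\hbar$.
\end{proof}

\section{A triviality criterion}\label{sec:criterion}

Throughout this section, $\phi$ is an automorphism of $(M,b)$ supported in $U$.

\subsection{Restriction to the complement}

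The part of fixed point Floer cohomology which lies outside $U$ does not depend on the automorphism. We need this statement together with products. The pair of pants adds Hamiltonians, so the statement involves two modules.

\begin{prop}\label{prop:restriction}
There are graded $\Lambda$-modules $N_1,N_2$ and a pairing $N_1\otimes N_1\to N_2$, all independent of $k$, and for $k\in\{-1,0,1\}$ and $w\in\{1,2\}$ there are long exact sequences
\begin{equation}\label{eq:les}
\cdots\to HF^*(U;\phi^k,-)\xrightarrow{\;j\;}HF^*(M;\phi^k,+)\xrightarrow{\;\rho_w\;}N_w^*\to HF^{*+1}(U;\phi^k,-)\to\cdots
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] $\rho_2(vv')=\rho_1(v)\rho_1(v')$, whenever the weights of $v$, $v'$ and $vv'$ lie in $\{-1,0,1\}$.
\item[(b)] The map $j$ preserves the filtration $F$.
\item[(c)] If $M$ is obtained from $U$ by attaching a collar, then $j$ has the same image as the continuation map.
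\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: model data.} Let $\bdy U=\{r=1\}$, and choose a small shell $Z=\{1\leq r\leq1+3\delta\}\subset\Int M$. Write $U_c=U\cup\{1\leq r\leq c\}$. Choose a function $G$ on $\wh M$ such that:
\begin{itemize}
\item on $U$, it depends only on $r$ in a thin collar disjoint from the support of $\phi$, and is constant elsewhere;
\item $G=-r$ on $Z$;
\item outside $U$ it is Morse, with all critical values in $(-2,-1)$;
\item it is linear with positive slope at infinity.
\end{itemize}
Then $G$ is $\phi$-invariant. On the cylinder put $\gamma=w\,dt$. On the pair of pants, let $\gamma$ be a closed one-form equal to $dt$ on the inputs and to $2\,dt$ on the output. The \emph{model data} are
\[
K=\e\,G\,\gamma+K',\qquad J=J_0 .
\]
Here $K'$ is a small term supported in $\Int U$, translation invariant on the ends, which makes the generators nondegenerate. The almost complex structure $J_0$ is of contact type on $Z$, and outside $U$ it does not depend on the weights. For small $\e$, a generator is either \emph{inner}, meaning that it lies in $\Int U$, or \emph{outer}, meaning that it is a critical point of $G$ outside $U$. An outer generator has degree equal to its Morse index, since the grading of $\phi$ vanishes there.

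\smallskip
\emph{Step 2: an energy estimate.} We use the integrated maximum principle of \cite[Lemma 7.2]{AS}. Let $u$ be a cylinder or pair of pants solving the model equation, and let $c\in(1,1+3\delta)$ be a regular value of $r\circ u$. Let $\Sigma_0$ be a connected component of the part of the domain mapping outside $\Int U_c$. There the fibration is trivial and $K=\e G\gamma$, so
\[
E(u|_{\Sigma_0})=\int_{\Sigma_0}d\bigl(u^*\theta-\e\,(G\circ u)\,\gamma\bigr).
\]
On $Z$ we have $\theta(X_G)=G$. Thus, on a positive tangent vector $\xi$ to $\bdy\Sigma_0$, the form in parentheses takes the value $\theta((du-X_K)\xi)=-dr(du(j\xi))$. This is nonpositive, because $j\xi$ points into $\Sigma_0$.

If $\Sigma_0$ contains no ends, it follows that its energy is zero. Then $r\circ u$ is constant on it, which is impossible. If $\Sigma_0$ contains the output end, with asymptotic point $x_0$, then
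\begin{equation}\label{eq:energy}
0\leq E(u|_{\Sigma_0})\leq\e\Bigl(w_0G(x_0)-\sum_i w_iG(x_i)\Bigr).
\end{equation}
Here the sum is over the input ends contained in $\Sigma_0$, and $\gamma=w_i\,dt$ on the $i$th end. Suppose that some input end is missing from $\Sigma_0$. Then the bracket is either $w_0G(x_0)$ or $2G(x_0)-G(x_i)$. Both are negative, since the critical values lie in $(-2,-1)$. Hence:
\begin{equation}\label{eq:connected}
\text{if the output is outer, then all the ends lie in a single component }\Sigma_0.
\end{equation}

\emph{Step 3: confinement.} We claim that the following hold when $\e$ and $K'$ are small enough.
\begin{enumerate}
\item[(i)] If some input of $u$ is inner, then so is the output.
\item[(ii)] A cylinder with inner ends stays in $\Int U_{1+\delta}$.
\item[(iii)] If all ends of $u$ are outer, then $u$ avoids $U$.
\end{enumerate}
Claim (i) follows from \eqref{eq:connected}. Claim (ii) holds because no $\Sigma_0$ is compact.

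Suppose that (iii) fails along a sequence with $\e\to0$ and $K'\to0$. The primitive on $M_\phi$ equals $\theta$ outside $U$, so the actions of the outer generators are $O(\e)$. The total curvature of $K$ also tends to zero. Therefore $E(u)\to0$. The curves lie in a fixed compact set, so the mean value inequality gives $\sup|\nabla u|\to0$, with respect to a fixed metric with cylindrical ends on the domain. Every point of the domain lies on an embedded loop of uniformly bounded length which separates one puncture from the rest. Take such a loop through a point which maps to $U$. Far enough along the sequence, the whole loop maps into $U_{1+\delta}$. This contradicts \eqref{eq:connected} for $c>1+\delta$.

Now fix $\e$ and $K'$. We take the actual data, on both marked and unmarked surfaces, to be small generic perturbations of the model data, leaving the Hamiltonians on the ends unchanged. Outside $U$ we use the same perturbations for all weights. This is compatible with regularity, which is a comeager condition for each of the countably many moduli problems.

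Claims (i)--(iii) persist. Indeed, only finitely many numbers $q$ of marked points contribute. If a claim failed for arbitrarily small perturbations, Gromov compactness would give a broken solution of the model equation, whose sphere components are constant by exactness. Claim (i) for the components implies it for the broken curve. It also shows that all intermediate generators are inner in case (ii) and outer in case (iii). Applying (ii) or (iii) to each component gives a contradiction.

\smallskip
\emph{Step 4: the exact sequence.} Let $C_{k,w}$ be the complex of weight $k$ defined with $\gamma=w\,dt$. It computes $HF^*(M;\phi^k,+)$. By (i), the inner generators span a subcomplex $I_{k,w}$, and a product is inner as soon as one factor is. By (ii), $I_{k,w}$ is the Floer complex of $U$ with slope $-\e w$.

By (iii), the differential on $C_{k,w}/I_{k,w}$ and the induced products count only curves outside $U$. There the fibration is trivial, $\wt b$ is pulled back from $M$, and the data do not depend on the weights. So the quotient complexes and their products do not depend on the weights either. Taking $N_w=H^*(C_{k,w}/I_{k,w})$ gives \eqref{eq:les}, (a) and (b).

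For (c), choose $G\geq-r$ on $\{r\geq1\}$. Interpolate linearly between our Hamiltonian and the one which agrees with it on $U$ and equals $-\e wr$ beyond. This homotopy is monotone, and it is stationary on $U_{1+3\delta}$. Monotonicity only improves the estimates of Step 2. Hence the continuation solutions stay in $U_{1+\delta}$, where the unmarked ones solve Floer's equation. For a B-field, the continuation map is therefore $j$. For a bulk cycle, it is $j$ precomposed with a chain map which is the identity modulo $\hbar$, and hence invertible.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
Assume that $HF^1(U;\phi,-)=0$ and $HF^1(U;\phi^{-1},-)=0$. Then there are classes $\alpha\in HF^0(M;\phi,+)$ and $\beta\in HF^0(M;\phi^{-1},+)$ such that $\alpha\beta$ and $\beta\alpha$ are invertible in $HF^*(M;\id,+)$. Moreover, $\phi$ acts trivially on $\fuk_b(M)$.
\end{thm}

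\begin{proof}
Consider $\rho_1(1)\in N_1^0$. By \eqref{eq:les} for $k=\pm1$, there are $\alpha$ and $\beta$ with $\rho_1(\alpha)=\rho_1(\beta)=\rho_1(1)$. By (a),
\[
\rho_2(\alpha\beta)=\rho_1(1)\rho_1(1)=\rho_2(1).
\]
So $\alpha\beta-1$ lies in the image of $HF^*(U;\id,-)$. By (b) and (F5) it is nilpotent, and thus $\alpha\beta$ is invertible. The same applies to $\beta\alpha$.

By Proposition~\ref{prop:CO}, the compositions of $\CO(\alpha)_X:\Phi X\to X$ and $\CO(\beta)_{\Phi X}:X\to\Phi X$ in both orders are invertible. Hence every component of $\CO(\alpha)$ is a quasi-isomorphism. A closed natural transformation of degree zero with this property is an isomorphism of $A_\infty$ functors \cite[Lemma 1.6]{Se-book}. Therefore $\Phi\cong\id$, and so $\phi_*\cong\id$.
\end{proof}

\section{B-fields}\label{sec:twisted}

\subsection{An index argument}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
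Let $g=\phi^{\pm1}$. Since $SH_\Omega(U)=0$, the unit dies at some finite slope. By (F2), the continuation map
\begin{equation}\label{eq:cont}
HF^*(U;g,+)\to HF^*(U;g,\lambda)
\end{equation}
vanishes for large $\lambda$.

Compute the target with a Hamiltonian which has small slope up to a large radius, and then bends convexly to slope $\lambda$. The generators in the bend have lower action than all the others. The others therefore form a subcomplex. By the maximum principle it computes $HF^*(U;g,+)$, and its inclusion induces \eqref{eq:cont}. The bend lies outside the support of $g$, where the grading of $g$ is zero. So each Reeb orbit $\gamma$ of period less than $\lambda$ contributes two generators to the quotient complex, in degrees
\[
n-CZ(\gamma)\quad\text{and}\quad n-CZ(\gamma)-1.
\]
Both are less than $2n-2$. Hence \eqref{eq:cont} is injective in degree $2n-1$, and $HF^{2n-1}(U;g,+)=0$. By (F3) we get $HF^1(U;g^{-1},-)=0$, and Theorem~\ref{thm:criterion} applies.
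\end{proof}

\subsection{Cotangent bundles}

We recall Viterbo's theorem in the form given in \cite{Ab}; see also \cite{Ri-novikov,AFO} for local coefficients. Let $Q$ be a closed oriented $n$-manifold with free loop space $\calL Q$. Then
\begin{equation}\label{eq:viterbo}
SH^*_\Omega(D^*Q)\cong H_{n-*}(\calL Q;\chi),
\end{equation}
where $\chi$ is the rank one local system with monodromy $(-1)^{\langle w_2(Q),T\rangle}t^{\int_T\Omega}$ along a torus $T$. If $Q$ is spin and $\Omega=0$, this is an isomorphism of BV algebras. In that case, multiplication by the image of $x\in H^*(Q)$ corresponds to the cap product with the pullback of $x$ to $\calL Q$.

\begin{proof}[Proof of Corollary~\ref{cor:cotangent}]
Lemma~\ref{lem:lift} makes $\phi$ an automorphism. Let $P$ be the based loop space of $Q$. Since $P$ is an H-space, $\pi_1(P)=\pi_2(Q)$ acts trivially on the homology of its universal cover. The homology of an abelian group with coefficients in a nontrivial character vanishes. Hence $H_*(P;\chi)=0$. The Serre spectral sequence of $\calL Q\to Q$ and \eqref{eq:viterbo} give $SH_\Omega(D^*Q)=0$.

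By (F1), we may check the vanishing in Theorem~\ref{thm:criterion} on a large disk bundle for any metric. For a bumpy metric, the Conley--Zehnder index of a Reeb orbit is the Morse index of the closed geodesic. This is nonnegative, so it exceeds $2-n$ if $n\geq3$. For $Q=S^2$ take a bumpy metric of positive curvature, for which every index is positive by Synge's argument. The proof of Theorem~\ref{thm:twisted} now applies.
\end{proof}

\section{Bulk deformations}\label{sec:bulk}

In this section $Q$ and $\mho$ are as in Theorem~\ref{thm:bulk}, and $U=D^*Q$. Lemma~\ref{lem:lift} makes $\phi$ an automorphism. We have
\[
H^*(U;\Q)=\Q[x]/(x^{m+1}),\qquad |x|=l\geq4,\qquad n=ml,
\]
where $x$ is the class dual to $\mho$, and $m=1$ for a sphere. Note that $\phi^*x=x$. All Floer groups in this section are those of $U$. We abbreviate $HF^*(\lambda)=HF^*(U;\id,\lambda)$, and we use a subscript $0$ for the undeformed theory over $\LL_0$. We fix a small $\eta>0$.

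\subsection{The periodic geodesic flow}

Give $Q$ its symmetric metric, and normalize $r$ so that the Reeb flow on $Y=\bdy U$ is a free action of $\R/\Z$. Put $\mu=n+l-2$, which is even. The closed geodesics of period $k\geq1$ form a Morse--Bott manifold diffeomorphic to $Y$, of index $l-1+(k-1)\mu$ \cite{Zi}. Since $Y$ is simply connected, this gives exact sequences
\begin{equation}\label{eq:MB}
\cdots\to HF_0^*(k-\eta)\to HF_0^*(k+\eta)\to H^{*+k\mu}(Y;\LL_0)\to\cdots .
\end{equation}
The Euler class of $Q$ is a nonzero multiple of $x^m$. By the Gysin sequence of $Y\to Q$, the odd rational cohomology of $Y$ therefore lies in degrees $\mu+1,\dots,2n-1$.

Let $D=Y/S^1$. The Gysin sequence of $Y\to D$ shows inductively that $H^j(D;\Q)=0$ for odd $j\leq\mu$. Hence $H^l(D;\Q)\to H^l(Y;\Q)$ is onto. After modifying $\mho$ by a homology outside the support of $\phi$, we may thus assume that for large $r$ it is the preimage of a cycle in $D$. By (F4), this does not change the isomorphism classes of the groups $HF^*(U;\phi^{\pm1},\pm)$, which are all we need to compute. We enlarge $U$ inside $T^*Q$ so that it contains a collar on which $\mho$ has this form.

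\subsection{The first order computation}

Let $\Delta$ be the BV operator on $HF_0^*(\lambda)$, and let $\iota$ be multiplication by $x$.

\begin{lemma}\label{lem:cartan}
On $HF_0^*(\lambda)$, the operator $\delta_1$ equals $\pm(\Delta\iota-\iota\Delta)$ and commutes with continuation maps.
\end{lemma}

\begin{proof}
Consider cylinders with one marked point at $(0,0)$, constrained to $\mho$, and with asymptotic markers at arbitrary angles $\vartheta_-$ (output) and $\vartheta_+$ (input). These domains form a torus. Each loop in the torus defines an operation on $HF_0^*(\lambda)$, which depends only on the homology class of the loop, and does so additively.

The diagonal $\vartheta_-=\vartheta_+$ defines $\pm\delta_1$. The operator $\iota$ counts the cylinders with $\vartheta_-=\vartheta_+=0$, and $\Delta$ counts unmarked cylinders for which $\vartheta_--\vartheta_+$ makes one turn. By gluing, the circle $\vartheta_+=0$ defines $\Delta\iota$, and the circle $\vartheta_-=0$ defines $-\iota\Delta$. The diagonal is homologous to the sum of these two circles. The last assertion is the term of order $\hbar$ in the chain map equation for the deformed continuation map.
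\end{proof}

\begin{lemma}\label{lem:odd}
$HF^\odd(1+\eta)=0$.
\end{lemma}

\begin{proof}
By the spectral sequence of \S\ref{subsec:counting}, it suffices to show that $\delta_1$ is injective on $HF_0^\odd(1+\eta)$.

The group $HF_0^*(1-\eta)=H^*(U;\LL_0)$ is even. So \eqref{eq:MB} with $k=1$ shows that $HF_0^\odd(1+\eta)$ lies in degrees $j$ with $1\leq j\leq 2n-1-\mu$. For $k\geq2$ and $j\geq1$ we have $j-1+k\mu>2n-1$. So \eqref{eq:MB} also shows that $HF_0^j(1+\eta)$ injects into $SH_0^j(U)$. Since $Q$ is spin, the latter is $H_{n-j}(\calL Q;\LL_0)$, where $n-j$ is odd and less than $n$.

Regard $x$ as a class on $\calL Q$, and let $\bar x=\Delta^*x\in H^{l-1}(\calL Q;\Q)$ be its transgression. The operator $\Delta^*$ is a derivation of the cup product. Thus, by Lemma~\ref{lem:cartan} and Viterbo's theorem, $\delta_1$ is dual, up to sign, to multiplication by $\bar x$.

The based loop space of $Q$ is rationally equivalent to the product of $S^{l-1}$ with the based loop space of $S^{n+l-1}$. In degrees less than $\mu$, its cohomology is spanned by $1$ and the restriction of $\bar x$. By the Serre spectral sequence, $H^*(\calL Q;\Q)$ is spanned in this range by the classes $x^i$ and $\bar xx^i$. Hence multiplication by $\bar x$ maps onto the cohomology in all odd degrees less than $n$. Dually, $\delta_1$ is injective on the homology in these degrees.
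\end{proof}

\subsection{The boundary twist}

\begin{lemma}\label{lem:periodic}
There are homogeneous classes $\alpha\in HF^*(1+\eta)$ and $\beta\in HF^*(-1+\eta)$ with $\beta\alpha=1$.
\end{lemma}

\begin{proof}
Let $h(r)$ vanish inside the collar chosen above and have slope one outside it. Its flow $\psi^a$ preserves $\mho$, and $\sigma=\psi^1$ is supported in the collar. So $\sigma$ is an automorphism, with $\wt\mho=\mho\times\R$.

Write a curve in the mapping torus of $\sigma$ locally as $[v,f]$. Then $\psi^{-f}(v)$ is a well-defined curve in $T^*Q$. It solves the equation obtained by transporting the data and adding $-h\,df$ to the Hamiltonian term, and it meets $\mho$ at the same points of the domain. This change of variables (compare \cite{Ul}) gives isomorphisms
\[
HF^*(U;\sigma^k,\lambda)\cong HF^*(\lambda+k),
\]
up to even shifts of degree. They respect products, since the same formula applies on the pair of pants.

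In particular, $HF^*(U;\sigma,-)\cong HF^*(1-\eta)\cong HF^*(+)$, which is even because $H^*(U)$ is. Also $HF^*(U;\sigma^{-1},-)\cong HF^*(-1-\eta)$, which is even by (F3) and Lemma~\ref{lem:odd}. Apply Theorem~\ref{thm:criterion} to $\sigma$, with $M$ a collar enlargement of $U$, and transport the resulting classes. We get $\alpha$ and $\beta$ with $\beta\alpha$ invertible. Finally, replace $\alpha$ by $\alpha(\beta\alpha)^{-1}$.
\end{proof}

\subsection{Arbitrary automorphisms}

\begin{prop}\label{prop:even}
For $g=\phi^{\pm1}$ we have $HF^\odd(U;g,+)=0$.
\end{prop}

\begin{proof}
Put $R=HF^*(+)$ and $V=HF^*(U;g,+)$. Since $H^*(U)$ is even, the associated graded ring of $R$ for the filtration $F$ is $H^*(U;\Lambda)$. Lifting $x$ to $F^lR$, we obtain
\[
R=\Lambda[x]/(x^{m+1}),\qquad F^1R=(x).
\]
Every homogeneous ideal of $R$ is generated by a power of $x$, and the same holds in graded quotients of $R$.

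Apply Proposition~\ref{prop:restriction} with $M$ a collar enlargement of $U$. Let $J_{\id}\subset R$ and $J_g\subset V$ be the images of the continuation maps from small negative slope, which we denote by $j$. By (c), they are the kernels of both $\rho_1$ and $\rho_2$. By (F5), we have $J_{\id}\subset(x)$.

\smallskip
\emph{Step 1: $J_g\subset xV$.} By (F1), slopes in $(-1,0)$ all give the same group, and so do slopes in $(0,1)$. Take $y\in HF^*(U;g,-1+\eta)$, and let $\alpha,\beta$ be as in Lemma~\ref{lem:periodic}. Then $\alpha y\in V$ and $y=\beta(\alpha y)$. Continuing to positive slope gives
\[
j(y)=j(\beta)\,(\alpha y)\in J_{\id}V\subset xV.
\]

\emph{Step 2: $V^\even/J_g^\even$ is a cyclic $R$-module.} The group $HF^*(-)$ is even by (F3), so $\rho_1:R\to N_1^\even$ is onto. For $v\in V^\even$, there is therefore a unique $a_v\in R/J_{\id}$ with $\rho_1(v)=\rho_1(a_v)$. The map $v\mapsto a_v$ has kernel $J_g^\even$. For $a\in R$, property (a) gives
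\[
\rho_2(av)=\rho_1(a)\rho_1(v)=\rho_1(a)\rho_1(a_v)=\rho_2(a\,a_v).
\]
The same identity for the pair $(1,av)$ gives $\rho_2(av)=\rho_2(a_{av})$. Hence $a_{av}=a\,a_v$ in $R/J_{\id}$. So $V^\even/J_g^\even$ is isomorphic to a homogeneous ideal of $R/J_{\id}$, and is cyclic.

\smallskip
\emph{Step 3: the Euler characteristic.} By Steps 1 and 2, $V^\even/xV^\even$ is cyclic. Since $x$ is nilpotent, Nakayama's lemma shows that $V^\even$ is cyclic. Thus
\[
\operatorname{rank}_\Lambda V^\even\leq m+1 .
\]
On the other hand, the generators of the complex computing $V$ are the fixed points of a self-map of $U$ homotopic to $g$, and their parities give their fixed point indices. Since $g$ acts trivially on $H^*(U;\Q)$, the Lefschetz formula gives
\[
\operatorname{rank}_\Lambda V^\even-\operatorname{rank}_\Lambda V^\odd=m+1 .
\]
It follows that $V^\odd=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
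By Proposition~\ref{prop:even} and (F3), we have $HF^\odd(U;\phi^{\pm1},-)=0$. By (F1) and (F4), this also holds for the original neighborhood and the original cycle. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\section{Squared Dehn twists}\label{sec:dehn}

We first describe the objects supported on a sphere. Let $n$ be even, let $b$ have degree $n$, and let $L$ be a graded Lagrangian sphere with $\langle b,L\rangle=0$. Then $L$ supports a unique object up to quasi-isomorphism. For a B-field, this is because $\Omega|_L$ has a primitive, which is unique up to exact forms. For a bulk cycle, choose Floer data with one generator in degree $0$ and one in degree $n$. The only possible bounding cochain is $\nu=0$. For degree reasons the curvature is linear in $\hbar$, and its coefficient represents $\pm[b]|_L=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\tau_S^2$ is supported in a Weinstein neighborhood of $S$ and fixes $[S]$. By Lemma~\ref{lem:lift}, it is an automorphism of $(M,b)$.

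(1) If $n=2$, then $w_2(S)=0$ and $t^{\int_S\Omega}\neq1$, so Corollary~\ref{cor:cotangent} applies. If $n\geq4$, then Theorem~\ref{thm:bulk} applies. In either case $(\tau_S^2)_*\cong\id$. This functor sends the object supported on a sphere $L$ to the object supported on $\tau_S^2L$, so the two are quasi-isomorphic.

(2) If $\langle b,S\rangle=0$, then $S$ is itself an object. As graded Lagrangians, $\tau_S^2S=S[2-2n]$ by \cite[Lemma 5.7]{Se-graded}. The endomorphism algebra of $S$ is free over $\Lambda$ on the unit and a nilpotent class of degree $n$. An invertible homogeneous element must have a nonzero coefficient of the unit, so its degree lies in $(n-2)\Z$. For even $n$, the number $2n-2$ lies in $(n-2)\Z$ only if $n=4$. In all other cases, $\tau_S^2S$ is not quasi-isomorphic to $S$.
\end{proof}

\begin{remark}\label{rmk:four}
The exception in (2) cannot be removed. Take $M=D^*S^4$ and the empty cycle, regarded as having codimension four. The map $\tau_S^2$ is isotopic to a twist supported arbitrarily close to $\bdy M$, so it acts on closed Lagrangians as the shift $[-6]$. Since $|\hbar|=-2$, multiplication by $\hbar^3$ identifies this shift with the identity.
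\end{remark}

\end{document}
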